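\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{On a Geodesically Complete McVittie Black Bounce with a Perfect-Fluid Exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nonsingular cosmological black bounce was recently proposed by replacing the isotropic radius of the McVittie metric with $\sqrt{r^2+b^2}$. We show that its black-bounce branch has a curvature singularity for every scale factor, and that no shear-free, flux-free alternative contains a trapped round sphere while the universe expands. We overcome this by letting the cosmic fluid accrete. The resulting explicit metrics have the McVittie and Simpson-Visser geometries as limits. They are globally hyperbolic, and their curvature invariants of every order are bounded. For a wide class of nonsingular flat cosmologies, and any mass parameter with $M\sup H<4/(3\sqrt3)$, the family contains a timelike and null geodesically complete black hole. It has a smooth event horizon and can be formed before the cosmological bounce. From its formation onwards, the matter outside the horizon is exactly a perfect fluid of homogeneous density, which obeys the weak energy condition whenever the background does.
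\end{abstract}

\maketitle

\section{Introduction}

General Relativity predicts singularities in two familiar places, the beginning of the universe and the interior of a black hole. Bouncing and emergent cosmologies are meant to remove the first \cite{novello}, and regular black holes the second. If both ideas are right, a single spacetime should realize them together. Whether black holes can pass through a cosmological bounce has been examined analytically and numerically \cite{carr,perez,corman,yildirim}, and the same question has been asked of wormholes \cite{perezwh}.

The usual analytic model is the McVittie solution \cite{mcvittie}. It places a mass $M$ in a spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe with an arbitrary Hubble rate $H(t)$, and its source is a perfect fluid of homogeneous density. Unless $\dot H=0$, the pressure diverges at areal radius $2M$ \cite{nolan,kaloper,carrera}. This singularity is still present when the background bounces \cite{perez}.

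For an isolated black hole, Simpson and Visser replaced the central singularity by a minimal sphere, the black bounce \cite{sv}. Chakrabarti and Singha \cite{cs} applied this prescription to the McVittie metric, bounded the scale factor away from zero, and argued that the result is free of singularities. Two other recent constructions are close in aim. Cadoni \textit{et al.} \cite{cadoni} embedded singular and nonsingular black holes in FLRW backgrounds with an anisotropic fluid, keeping the curvature finite at the horizon. Nojiri \textit{et al.} \cite{nojiri} gave a time-dependent Simpson-Visser metric without a horizon singularity. The regularity criterion in these works is the local finiteness of curvature, which does not imply that geodesics are complete \cite{zhou}. To our knowledge, no black hole in a general time-dependent FLRW background has been shown to be geodesically complete.

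In this work we construct one. We first show that the metric of Ref.~\cite{cs} is regular only on its wormhole branch, and that the absence of shear obstructs a black bounce in an expanding universe. We then add an accretion constant $C>3\sqrt3M^2/4$ and obtain globally hyperbolic metrics with bounded curvature, however small the throat. We prove causal geodesic completeness in two cases. In the first the throat is comoving, as in Ref.~\cite{cs}, and the black bounce is temporary. In the second a wormhole closes into a permanent black hole. The regularizing core then lies behind the event horizon, and the exterior keeps McVittie's type of source.

Several ingredients are borrowed. For constant $H$, our exterior is Schwarzschild-de Sitter spacetime in a constant-mean-curvature slicing \cite{dennison}, and the value $3\sqrt3M^2/4$ is familiar from maximal slicing \cite{estabrook}. De Felice \textit{et al.} \cite{defelice} found time-dependent metrics with the same spatial geometry, and a singular center, in a modified theory of gravity. We therefore claim no novelty for the local exterior geometry. Transitions from a wormhole to a black bounce appear in Ref.~\cite{smv}, and expanding universes inside black holes in Refs.~\cite{fmm,bf}. One step of the completeness proof adapts the red-shift argument of Dafermos and Rodnianski \cite{dr} to geodesics. Our contribution is the global construction and the proof of its properties.

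Section~\ref{shearfree} treats shear-free regularizations. Section~\ref{geometry} introduces the new metric and bounds its curvature. Section~\ref{matter} derives the source, and Section~\ref{horizons} locates the horizons. Completeness is proved in Section~\ref{geodesics}, and Section~\ref{conclusion} discusses what remains open.

\textit{Notations and Conventions:} The signature is $(-,+,+,+)$ and units are geometrized. A dot denotes $\partial_t$, a prime denotes $\partial_x$, and $d/dt$ is the derivative along a curve. The letters $c$ and $K$ denote positive constants that may change from line to line. ``Trapped'' means future trapped.

\section{Limits of a Shear-Free Regularization}\label{shearfree}

Consider a spherically symmetric metric with areal radius $Y$ and an orthonormal radial frame $(u,e)$, where $u$ is future timelike. With $\Pi$ the projector onto the spheres,
\begin{equation}\label{frame}
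\nabla_\mu u_\nu=-\alpha u_\mu e_\nu+k_\parallel e_\mu e_\nu+k_\perp\Pi_{\mu\nu},\qquad
\nabla_\mu e_\nu=-\alpha u_\mu u_\nu+k_\parallel e_\mu u_\nu+\gamma\,\Pi_{\mu\nu}.
\end{equation}
The coefficients follow from $[u,e]=\alpha u-k_\parallel e$, $k_\perp=u(Y)/Y$ and $\gamma=e(Y)/Y$. By the standard warped-product formulas, the nonzero frame components of the Riemann tensor are, up to sign,
\begin{equation}\label{riemann}
\begin{gathered}
\mathcal K=u(k_\parallel)+k_\parallel^2-e(\alpha)-\alpha^2,\qquad Q_0=Y^{-2}+k_\perp^2-\gamma^2,\\
Q_{uu}=u(k_\perp)+k_\perp^2-\alpha\gamma,\qquad
Q_{ee}=e(\gamma)+\gamma^2-k_\parallel k_\perp,\qquad
Q_{ue}=e(k_\perp)+\gamma(k_\perp-k_\parallel).
\end{gathered}
\end{equation}
The density, pressures and heat flux measured by $u$ are
\begin{equation}\label{einstein}
8\pi\rho=Q_0-2Q_{ee},\qquad 8\pi p_r=-Q_0-2Q_{uu},\qquad
8\pi p_t=Q_{ee}-Q_{uu}-\mathcal K,\qquad 8\pi q=2Q_{ue}.
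\end{equation}

The metric of Ref.~\cite{cs} is
\begin{equation}\label{csmetric}
g=-n^2dt^2+a^2(1+\mu)^4\left(dr^2+s^2d\Omega^2\right),\qquad
n=\frac{1-\mu}{1+\mu},\quad \mu=\frac{M}{2as},\quad s=\sqrt{r^2+b^2}.
\end{equation}
Here $a(t)>0$ is arbitrary, so the regularized scale factor of that paper is included. In the frame along $\partial_t$ and $\partial_r$ we have $k_\parallel=k_\perp=H=\dot a/a$ and $\alpha=e(n)/n$, together with
\begin{equation}
n^2=1-\frac{2M}{Y},\qquad e(Y)=\frac{rn}{s},\qquad e(n)=\frac{Mr}{sY^2},\qquad e\!\left(\frac rs\right)=\frac{b^2}{s^2Y}.
\end{equation}
Substitution in Eq.~(\ref{einstein}) gives $q=0$ and
\begin{equation}\label{aniso}
8\pi p_r=-3H^2-\frac{2\dot H}{n}-\frac{b^2}{s^2Y^2},\qquad
8\pi(p_t-p_r)=\frac{2b^2}{s^2Y^2(1-\mu^2)}.
\end{equation}
The invariant $R_{\mu\nu}R^{\mu\nu}=(8\pi)^2(\rho^2+p_r^2+2p_t^2)$ therefore diverges as $\mu\to1$, even in the static case. This value of $\mu$ is reached exactly when $2ab\le M$. Hence \textit{the metric (\ref{csmetric}) is singular at every time at which it is on its black-bounce or critical branch}. The denominator of the Ricci scalar given in Ref.~\cite{cs}, there taken to be nonzero, indeed contains the factor $M-2as$.

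A better choice of $s(r)$ cannot help. Suppose only that the source is shear-free, $k_\parallel=k_\perp$, and flux-free, $q=0$. Then $Q_{ue}=0$ gives $e(k_\perp)=0$, as is well known for McVittie-type metrics \cite{carrera}. On a regular slice orthogonal to $u$ that reaches the FLRW region, $k_\perp$ therefore equals $H$ everywhere. The null expansions $\theta_\pm=2(k_\perp\pm\gamma)$ satisfy
\begin{equation}
\theta_++\theta_-=4H .
\end{equation}
Thus \textit{no round sphere on such a slice is trapped when $H\ge0$}. A black bounce in an expanding universe needs shear or heat flux.

\section{Geometry of the Accreting McVittie Black Bounce}\label{geometry}

We call a smooth scale factor $a(t)$, $t\in\mathbb R$, a \textit{regular background} if
\begin{itemize}
\item[(A1)] $\inf a>0$, and $H$ and each of its derivatives are bounded;
\item[(A2)] $a$ is monotone at all sufficiently early times, and at all sufficiently late times.
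\end{itemize}
For the permanent black hole we also assume that
\begin{itemize}
\item[(A3)] at late times $H\ge0$ and $\int^\infty|\dot H|\,dt<\infty$, and either $H_\infty\equiv\lim_{t\to\infty}H>0$ or $H=O(1/t)$.
\end{itemize}
All three hold for the example $a=(a_b^2+e^{2H_0t})^{1/2}$ of Ref.~\cite{cs}. They also hold for the power-law bounces $a=(t^2+\tau^2)^j$ with $j>0$, and for the bouncing $\Lambda$CDM history $a^3=a_b^3+\sinh^2(3H_0t/2)$.

On $\mathbb R^2\times S^2$ we define
\begin{equation}\label{metric}
g=-N^2dt^2+\left(\frac{dx}{N}-V\,dt\right)^2+Y^2d\Omega^2,
\end{equation}
where
\begin{equation}\label{functions}
Y=b\,S\!\left(\frac xb\right),\qquad
N^2=1-\frac{2M}{Y}+\frac{C^2}{Y^4},\qquad
V=H\,\frac{Y+x}{2}-\tilde H\,\frac{Y-x}{2}-\frac{C}{Y^2}.
\end{equation}
The constants $M$ and $C$ are positive, $b(t)$ is the throat radius, and $\tilde H(t)$ is the Hubble rate beyond the throat. We require that $\inf b>0$, and that $\tilde H$, $\beta=\dot b/b$ and each of their derivatives be bounded.

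The profile $S$ is either $\sqrt{1+z^2}$ or a \textit{compact profile}. To define the latter, fix $z_0>1$ and convolve $|z|$ with a smooth even probability density that is positive exactly on $(-z_0,z_0)$ and gives $|z|$ the mean value $1$. Then $S(z)=|z|$ for $|z|\ge z_0$, and we call $|x|\le z_0b$ the core. Both kinds of profile are even and convex, with
\begin{equation}
S(0)=1,\qquad S^{(2)}(0)>0,\qquad S\ge\max(1,|z|),\qquad |S^{(1)}|\le1 .
\end{equation}
For both, each function $\sigma_j=S^{j-1}S^{(j)}$ with $j\ge1$ is bounded.

The minimum of $N^2$ over $Y>0$ lies at $Y^3=2C^2/M$ and equals
\begin{equation}\label{Nmin}
N_{\min}^2=1-\left(\frac{27M^4}{16C^2}\right)^{1/3}.
\end{equation}
The lapse is therefore positive for every throat radius if and only if
\begin{equation}\label{threshold}
C>\frac{3\sqrt3}{4}M^2 .
\end{equation}
We assume this from now on. Both $N$ and $1/N$ are then bounded. The $(t,x)$ block of the metric has determinant $-1$, so $g$ is smooth and Lorentzian everywhere.

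For a compact profile, the region $x\ge z_0b$ has
\begin{equation}\label{exterior}
Y=x,\qquad N^2=1-\frac{2M}{x}+\frac{C^2}{x^4},\qquad V=Hx-\frac{C}{x^2}.
\end{equation}
At $C=0$ this is the McVittie metric in areal coordinates \cite{kaloper}. Define $r$ by $d\ln(ar)=dx/(Nx)$, normalized so that $x/(ar)\to1$ at infinity. Then
\begin{equation}
g=-N^2dt^2+\left(\frac xr\,dr+\frac{C}{x^2}\,dt\right)^2+x^2d\Omega^2,
\end{equation}
which tends to the FLRW metric with scale factor $a$ as $r\to\infty$. The region $x\le-z_0b$ has the same form with $(x,H,C)\to(-x,\tilde H,-C)$. The profile $\sqrt{1+z^2}$ has the same asymptotics, since $Y-|x|=O(1/|x|)$.

For $H=\tilde H=0$ and constant $b$, set $f=1-2M/Y$ and $dT=dt+V\,dx/(Nf)$. The metric becomes $-f\,dT^2+dx^2/f+Y^2d\Omega^2$, which is exactly the Simpson-Visser geometry when $S=\sqrt{1+z^2}$.

The direct counterpart of Eq.~(\ref{csmetric}) is the \textit{comoving throat},
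\begin{equation}\label{comoving}
\tilde H=H,\qquad b=b_0\,a(t),\qquad\text{so that}\qquad V=Hx-\frac{C}{Y^2}.
\end{equation}
At $x=0$ it has $g^{xx}=N^2-V^2=1-2M/b$. The throat is a timelike wormhole throat for $b>2M$, is null for $b=2M$, and is a spacelike black bounce for $b<2M$.

\subsection{Boundedness of Curvature Invariants}

In the frame $u=N^{-1}\partial_t+V\partial_x$, $e=N\partial_x$, we find
\begin{equation}\label{coeffs}
\alpha=N',\qquad k_\parallel=V'-\frac{\dot N}{N^2},\qquad
k_\perp=\frac{\dot Y}{NY}+\frac{VY'}{Y},\qquad \gamma=\frac{NY'}{Y}.
\end{equation}
Put $y=x/Y$ and $D=Y\partial_x$. Let $\mathcal A$ be the algebra of polynomials in $y$, the $\sigma_j$, $1/Y$, $N^{\pm1}$, and the functions $H,\tilde H,\beta$ with their time derivatives. Every element of $\mathcal A$ is bounded. We have
\begin{equation}
Dy=1-y\sigma_1,\qquad D\sigma_j=(j-1)\sigma_1\sigma_j+\sigma_{j+1},\qquad
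DY=\sigma_1Y,\qquad \dot Y=\beta(1-y\sigma_1)Y,
\end{equation}
and $\partial_t=-\beta yD$ on functions of $x/b$. It follows that $D$ and $\partial_t$ preserve $\mathcal A$. Since $V/Y\in\mathcal A$, so do $u=N^{-1}\partial_t+(V/Y)D$ and $e=(N/Y)D$.

Writing $V'=D(V/Y)+\sigma_1V/Y$, we see that all four coefficients (\ref{coeffs}) lie in $\mathcal A$. The curvature components (\ref{riemann}) then lie in $\mathcal A$ as well. By Eq.~(\ref{frame}), the tensors built from $u$, $e$ and $g$ with coefficients in $\mathcal A$ are closed under covariant differentiation. Therefore \textit{every polynomial invariant of the Riemann tensor and its covariant derivatives is bounded on the whole spacetime}. No relation between $b$ and $M$ is needed.

\subsection{Global Hyperbolicity}

Since $g^{tt}=-N^{-2}<0$, every causal curve can be parametrized by $t$. Its angular speed is at most $N/Y$, and
\begin{equation}\label{cone}
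N(V-N)\le\frac{dx}{dt}\le N(V+N).
\end{equation}
We have $|V|\le KY\le K(b+|x|)$. On a bounded interval of $t$, Gr\"onwall's inequality thus bounds $x$ and $dx/dt$, so the curve has endpoints. An inextendible causal curve must therefore take every value of $t$, and \textit{each slice of constant $t$ is a Cauchy surface}.

\section{Einstein Field Equations and a Perfect-Fluid Exterior}\label{matter}

Take a compact profile and consider the region (\ref{exterior}). Define
\begin{equation}\label{F}
F\equiv N^2-V^2=1-\frac{2m(t)}{x}-H^2x^2,\qquad m(t)=M-CH(t).
\end{equation}
Equation~(\ref{coeffs}) gives $k_\parallel=H+2C/x^3$ and $k_\perp=H-C/x^3$. The volume expansion is $3H$, as in the McVittie solution, but the shear no longer vanishes. Equation~(\ref{riemann}) becomes
\begin{equation}
Q_0=\frac{1-F}{x^2},\qquad Q_{ee}=\frac{F'}{2x},\qquad Q_{uu}=\frac{\dot H}{N}-\frac{F'}{2x},\qquad
\mathcal K=\frac{\dot H}{N}-\frac{F''}{2},\qquad Q_{ue}=0 .
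\end{equation}
Inserting Eq.~(\ref{F}), we obtain
\begin{equation}\label{fluid}
q=0,\qquad 8\pi\rho=3H^2,\qquad 8\pi p_r=8\pi p_t=-3H^2-\frac{2\dot H}{N}.
\end{equation}
The source is a perfect fluid of homogeneous density. These are McVittie's expressions with $\sqrt{1-2M/x}$ replaced by $N$, which never vanishes. As in his solution, the fluid is not barotropic.

Let $\rho_c$ and $p_c$ be the background density and pressure. Equation~(\ref{fluid}) reads
\begin{equation}
\rho=\rho_c,\qquad \rho+p=\frac{\rho_c+p_c}{N}.
\end{equation}
Hence \textit{the null and weak energy conditions hold in the exterior exactly when they hold in the background}. If $p_c=w\rho_c$, the dominant energy condition holds throughout the exterior for $-1\le w\le2N_{\min}-1$. For example, $C=4M^2$ gives $N_{\min}^2>1/2$, which covers any mixture of radiation, dust and positive vacuum energy. For comparison, the regular embeddings of Ref.~\cite{cadoni} typically violate the dominant energy condition near the horizon.

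The function $m$ is the Misner-Sharp mass with the background contribution removed. It obeys $\dot m=4\pi C(\rho_c+p_c)$. This has the form of the test-fluid accretion law of Ref.~\cite{bde}, and identifies $C$ as an accretion constant.

In the core, Eqs.~(\ref{einstein}) and (\ref{coeffs}) define an effective imperfect fluid. Its density, pressures and heat flux belong to $\mathcal A$ and are bounded. The metric is smooth at the edge of the core, so there is no surface layer.

\section{Location of the Apparent and Event Horizons}\label{horizons}

\subsection{Apparent Horizons}

In the exterior $\theta_\pm=2(V\pm N)/x$, so the apparent horizons are the zeros of $F$. Regard the functions (\ref{exterior}) as defined for all $x>0$, and fix a value $0<H<M/C$. Then $m>0$, and $xF=x-2m-H^2x^3$ is strictly concave and negative for both small and large $x$. The function $V$ increases from $-\infty$ to $+\infty$, and at its zero $F=N^2>0$. Thus $F$ has exactly two positive zeros $x_h(H)<x_c(H)$, with $F'(x_h)>0>F'(x_c)$, and
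\begin{equation}\label{signs}
V<-N\quad(x<x_h),\qquad |V|<N\quad(x_h<x<x_c),\qquad V>N\quad(x>x_c).
\end{equation}
For $H=0$ the same holds with $x_h=2M$ and $x_c=\infty$. Exterior spheres with $x<x_h$ are trapped although $H\ge0$, which was impossible in Section~\ref{shearfree}.

\subsection{A Permanent Black Hole}\label{permanent}

Assume (A1)--(A3). Choose any formation time $t_0$, and suppose that
\begin{equation}\label{massbound}
M\bar H<\frac{4}{3\sqrt3},\qquad \bar H\equiv\sup_{t\ge t_0}H\ \ge0 .
\end{equation}
This places no limit on the rate of contraction. It allows us to choose $C$ satisfying both Eq.~(\ref{threshold}) and $C\bar H<M$. Take a compact profile and positive constants $b_0,b_f,h$ with
\begin{equation}
b_0\inf a>2M,\qquad x_0\equiv z_0b_f<x_h(\bar H),\qquad h>\frac{1}{3\sqrt3M}.
\end{equation}
For some $t_-<t_0$, set
\begin{equation}\label{history}
(b,\tilde H)=(b_0a,\,H)\quad\text{for }t\le t_-,\qquad
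(b,\tilde H)=(b_f,\,h)\quad\text{for }t\ge t_0,
\end{equation}
and interpolate smoothly with $b>0$. All requirements of Section~\ref{geometry} are met.

We first show that
\begin{equation}\label{inward}
V+N\le-c\qquad\text{for }t\ge t_0,\ x\le x_0 .
\end{equation}
In the core, $b_f\le Y\le x_0$ and $|x|\le Y$, so $V\le\bar HY-C/Y^2$. The bound then follows from Eq.~(\ref{signs}) at $H=\bar H$. For $x\le-x_0$ we have $V=-hY-C/Y^2<0$, and the arithmetic-geometric mean inequality gives
\begin{equation}
N^2-V^2=1-\frac{2(M+Ch)}{Y}-h^2Y^2<1-3(Mh)^{2/3}<0 .
\end{equation}
Since also $V+N\to-\infty$ as $x\to-\infty$, Eq.~(\ref{inward}) follows.

By Eqs.~(\ref{cone}) and (\ref{inward}), every future-inextendible causal curve that enters this region runs to $x\to-\infty$. The expansions there are $\theta_\pm=2(V\pm N)Y'/Y$. The spheres are trapped for $0<x\le x_0$ and anti-trapped for $x<0$. The spacelike hypersurface $x=0$ is thus a black bounce, opening into an expanding, asymptotically de Sitter universe.

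From now on $x_h$ and $x_c$ denote the roots at $H=H_\infty$, and $V_\infty,F_\infty$ the corresponding functions. Since $H_\infty\le\bar H$, we have $x_h>x_0$. For each small $\varepsilon>0$ and all sufficiently late times,
\begin{equation}\label{late}
V+N\le-c\quad(x\le x_h-\varepsilon),\qquad
V+N\ge c\quad(x\ge x_h+\varepsilon),\qquad
V-N\ge c\quad(x\ge x_c+\varepsilon).
\end{equation}
For $x\le x_0$ this is Eq.~(\ref{inward}), and on compact exterior intervals it follows from Eq.~(\ref{signs}) and $H\to H_\infty$. At large $x$ the second bound follows from $H\ge0$. The third, which is needed only when $H_\infty>0$, follows there from $H\ge H_\infty/2$.

We define the black hole as the set of events from which no future causal curve reaches $x\to+\infty$. The outgoing radial rays solve $dx/dt=N(V+N)$. They exist for all $t$ and do not cross, and by Eq.~(\ref{cone}) no causal curve overtakes them. Label them by their positions at $t_0$. By Eq.~(\ref{late}) and continuous dependence on initial data, the rays tending to $+\infty$ form a nonempty open upper half-line. Those tending to $-\infty$ form a nonempty open lower half-line.

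Let $X(t)$ be the ray at the endpoint of the upper half-line. It belongs to neither set, so Eq.~(\ref{late}) forces $X\to x_h$, and Eq.~(\ref{inward}) forces $X>x_0$ for $t\ge t_0$. Therefore \textit{the black hole is the region $x\le X(t)$. Its event horizon is a smooth null hypersurface with limiting radius $x_h$, and it encloses the core at all times $t\ge t_0$.}

At the bounce, radial null geodesics with tangent $\ell$ and affine parameter $\lambda$ have $8\pi T_{\mu\nu}\ell^\mu\ell^\nu=-2Y''(dx/d\lambda)^2/Y<0$. Some such violation is unavoidable. By Penrose's theorem \cite{penrose}, a noncompact Cauchy surface, a closed trapped surface and the null energy condition together imply future null incompleteness.

\section{Completeness of Causal Geodesics}\label{geodesics}

Write the tangent of an inextendible future-directed causal geodesic as $Eu+Pe$ plus an angular part of length $J=L/Y$. Here $L$ is the conserved angular momentum, and
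\begin{equation}
E^2=P^2+J^2+\epsilon,
\end{equation}
with $\epsilon=1$ for timelike and $\epsilon=0$ for null geodesics. Using $dt/d\lambda=E/N$ and contracting Eq.~(\ref{frame}) twice with the tangent, we obtain
\begin{equation}\label{geo}
\begin{gathered}
\frac{dx}{dt}=N\left(V+\frac{NP}{E}\right),\qquad
\frac{dE}{dt}=-N\left(\alpha P+\frac{k_\parallel P^2+k_\perp J^2}{E}\right),\\
\frac{dP}{dt}=-N\left(\alpha E+k_\parallel P-\frac{\gamma J^2}{E}\right).
\end{gathered}
\end{equation}
The geodesic exists for all $t$, and $N$ is bounded above and below. It is therefore complete in a given direction exactly when $\int dt/E$ diverges in that direction.

Bounded curvature does not guarantee this. In the static limit with $b<2M$, the generators of the two horizons $Y=2M$ have $E\propto e^{-f't/2}$. One family is incomplete to the past and the other to the future. The choices in Eq.~(\ref{history}) are made to avoid these two failures.

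\subsection{Comoving Throat}\label{comovingproof}

Suppose that Eq.~(\ref{comoving}) holds on a past or future half-line of $t$, on which $a$ is monotone and $\inf b>2M$. Define
\begin{equation}
\mathcal E_0=NE-\frac{CP}{Y^2}.
\end{equation}
Since $|P|\le E$ and $N^2-C^2/Y^4=1-2M/Y\ge c$, we have $cE\le\mathcal E_0\le KE$.

Put $\chi=xY'/Y\in[0,1]$, so that $\dot Y=H(1-\chi)Y$. The terms proportional to $H$ in $Nk_\parallel$ and $Nk_\perp$ are $H\omega_\parallel$ and $H\omega_\perp$, where
\begin{equation}
\omega_\parallel=N-(1-\chi)\frac{Y}{N}\frac{dN}{dY},\qquad \omega_\perp=1-\chi+N\chi .
\end{equation}
When we differentiate $\mathcal E_0$ using Eq.~(\ref{geo}), the terms independent of $H$ cancel, because $\mathcal E_0$ is the Killing energy of the static limit. What remains is
\begin{equation}
\frac{d\mathcal E_0}{dt}=H\left[-N\,\frac{\omega_\parallel P^2+\omega_\perp J^2}{E}
+\omega_\perp Y\frac{dN}{dY}E+(\omega_\parallel+2\omega_\perp)\frac{CP}{Y^2}\right].
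\end{equation}
Each of $N$, $\omega_\parallel$, $\omega_\perp$ and $E/\mathcal E_0$ equals $1+O(1/Y)$ uniformly, and $Y\,dN/dY=O(1/Y)$. Since $Y\ge b_0a$,
\begin{equation}\label{redshiftcosmo}
d\ln\mathcal E_0=-v^2\,d\ln a+O\!\left(\frac{|da|}{a^2}\right),\qquad v^2=\frac{P^2+J^2}{E^2}\in[0,1].
\end{equation}

Now integrate towards the infinite end of the half-line. The error term has a finite integral, because $a$ is monotone and bounded away from zero. If $a$ increases in that direction, the first term is nonpositive. If $a$ decreases from a value $a_1$, its integral is at most $\ln(a_1/\inf a)$. In both cases $E$ is bounded, and the geodesic is complete in that direction.

We conclude that \textit{for every regular background with $b_0\lim_{t\to\pm\infty}a>2M$, the comoving-throat metric is timelike and null geodesically complete}. If $a\to\infty$ in both directions, this holds for every $b_0>0$. The spacetime then passes through a black-bounce phase whenever $b_0\min a<2M$.

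\subsection{Permanent Black Hole}

Consider the spacetime of Section~\ref{permanent}. Past completeness follows from Section~\ref{comovingproof}. Towards the future there are three cases.

\textit{(i) $\liminf x<x_h$.} By Eqs.~(\ref{cone}) and (\ref{late}), $x\to-\infty$. For $x\le-x_0$ and $t\ge t_0$ the metric is independent of $t$, so $\mathcal E=NE+VP$ is conserved. Then
\begin{equation}
\left(\frac{dx}{d\lambda}\right)^2=\mathcal E^2-(N^2-V^2)(J^2+\epsilon)\le K(1+x^2),
\end{equation}
and $x$ cannot diverge at finite $\lambda$.

\textit{(ii) $\limsup x>x_c$.} This requires $H_\infty>0$. By Eqs.~(\ref{cone}) and (\ref{late}), $x\ge ct$ at late times. In the exterior,
\begin{equation}\label{dlnE}
\frac{d\ln E}{dt}=-N\left[N'\frac PE+\left(H+\frac{2C}{x^3}\right)\frac{P^2}{E^2}
+\left(H-\frac{C}{x^3}\right)\frac{J^2}{E^2}\right].
\end{equation}
For $H\ge0$ this is at most $K/x^2$, which is integrable in $t$. Hence $E$ is bounded.

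\textit{(iii) $x_h\le\liminf x$ and $\limsup x\le x_c$.} The geodesic eventually stays in the exterior. This case includes the bound orbits and the horizon generators. When $H_\infty=0$ it also includes the escaping geodesics.

We first show that there is a $\delta>0$ such that, at all late times,
\begin{equation}\label{redshift}
\frac{dE}{dt}\ge0\quad\Longrightarrow\quad NE+V_\infty P\ge2\delta E .
\end{equation}
If not, there are times $t_j\to\infty$ at which $dE/dt\ge0$ and $N+V_\infty P/E\le1/j$. The function $N-|V_\infty|$ is positive on $(x_h,x_c)$, and it tends to $1$ at infinity when $H_\infty=0$. Along a subsequence, therefore, either $x\to x_h$ and $P/E\to1$, or $x\to x_c<\infty$ and $P/E\to-1$. In both cases $J/E\to0$. Since $V_\infty=-N$ at $x_h$ and $V_\infty=N$ at $x_c$, the right-hand side of Eq.~(\ref{dlnE}) tends respectively to
\begin{equation}
-N(N'+V_\infty')\big|_{x_h}=-\tfrac12F_\infty'(x_h)<0,\qquad
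N(N'-V_\infty')\big|_{x_c}=\tfrac12F_\infty'(x_c)<0 .
\end{equation}
This contradicts $dE/dt\ge0$ and proves Eq.~(\ref{redshift}).

Next we construct an energy that grows slowly. Choose a large $x_1$ and a smooth function $\phi$ with $0\le\phi'\le1$, equal to $x$ for $x\le x_1$ and constant for $x\ge2x_1$. Put
\begin{equation}
\xi=x-\phi,\qquad W=H\phi-\frac{C}{x^2},\qquad \mathcal F=NE+WP=\mathcal E-H\xi P .
\end{equation}
Regard $\mathcal E$ and $\mathcal F$ as functions of $(t,x,P)$ at fixed $L$. In the exterior, Eq.~(\ref{geo}) reads $dx/dt=N\partial_P\mathcal E$ and $dP/dt=-N\partial_x\mathcal E$. It follows that
\begin{equation}\label{dF}
\frac{d\mathcal F}{dt}=\dot H\phi P-\frac{HN^2}{E}\left(\xi'P^2+\frac{\xi}{x}J^2\right)
+HN\left[\xi N'E+(\xi W'-\xi'W)P\right].
\end{equation}

If $H_\infty>0$, we take $x_1>x_c$, and eventually only the first term survives. If $H_\infty=0$, we use $0\le\xi\le x$, $0\le\xi'\le1$ and the vanishing of $\xi$ for $x\le x_1$. The second term is then nonpositive, and the third is at most $KH(1/x_1+x_1H)E$, with $K$ independent of $x_1$. In both cases, at late times,
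\begin{equation}\label{dFbound}
\frac{d\mathcal F}{dt}\le\left(2x_1|\dot H|+\eta H\right)E .
\end{equation}
Here $\eta=0$ if $H_\infty>0$. If $H_\infty=0$, we can make $\eta$ as small as we like by taking first $x_1$ and then $t$ large. By (A3) we may thus arrange that $\eta H\le\delta/t$. This is not circular, because $\delta$ was fixed independently of $x_1$.

Along the geodesic $W-V_\infty\to0$. There is therefore a time $T>0$ after which Eq.~(\ref{dFbound}) holds and, by Eq.~(\ref{redshift}), $dE/dt\ge0$ implies $E\le\mathcal F/\delta$. Let $E_*(t)$ be the maximum of $E$ on $[T,t]$. It is attained either at $T$ or at a time at which $dE/dt\ge0$. Hence
\begin{equation}
E_*(t)\le E(T)+\frac{|\mathcal F(T)|}{\delta}
+\int_T^t\left(\frac{2x_1|\dot H(\tau)|}{\delta}+\frac1\tau\right)E_*(\tau)\,d\tau .
\end{equation}
Since $\dot H$ is integrable, Gr\"onwall's inequality gives $E\le Kt$. The integral $\int^\infty dt/E$ diverges, which settles the last case.

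Together with Sections~\ref{geometry}--\ref{horizons}, this proves our main result.

\medskip
\noindent\textit{Let $a(t)$ satisfy (A1)--(A3), let $t_0$ be any time, and let $M>0$ satisfy Eq.~(\ref{massbound}). With the choices of Section~\ref{permanent}, the metric (\ref{metric}) is smooth, globally hyperbolic, asymptotic to the given FLRW universe, and timelike and null geodesically complete. Its polynomial curvature invariants of every order are bounded. For all $t\ge t_0$ it contains a black bounce behind a smooth event horizon, and the matter on and outside that horizon is the perfect fluid (\ref{fluid}).}
\medskip

A smooth, globally hyperbolic, timelike geodesically complete spacetime has no proper extension with a continuous Lorentzian metric \cite{gls}. The complete spacetimes constructed here are therefore maximal, and no singularity can lie in a further extension.

\section{Conclusion}\label{conclusion}

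The substitution $r\to\sqrt{r^2+b^2}$ in the McVittie metric gives a regular wormhole, but it leaves a singularity at areal radius $2M$ on the black-bounce branch. Accretion above the threshold (\ref{threshold}) removes that singularity, and a minimal sphere then removes the central one. The resulting family contains wormholes, temporary black bounces and permanent black holes. We have proved causal completeness from the full time-dependent geodesic equations, without a quasi-static approximation.

The formation time may be placed in the contracting phase. The construction then gives an exact black hole whose event horizon and trapped core persist through a cosmological bounce. After its formation, the exterior violates the null energy condition only when the background itself does.

The result has limits. As in Refs.~\cite{sv,cs}, the core is prescribed geometrically and its stress tensor is read off from the field equations. It generally carries a heat flux, and we have not derived it, or the functions $b$ and $\tilde H$, from a matter Lagrangian. Before $t_0$ the core need not be hidden. We have not addressed spacelike completeness or stability. A dynamical model of the core, and a study of perturbations on these backgrounds, are the natural next steps.

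\begin{thebibliography}{99}

\bibitem{novello} M. Novello and S. E. Perez Bergliaffa, Phys. Rept. {\bf 463}, 127 (2008).

\bibitem{carr} B. J. Carr and A. A. Coley, Int. J. Mod. Phys. D {\bf 20}, 2733 (2011).

\bibitem{perez} D. P\'erez, S. E. Perez Bergliaffa and G. E. Romero, \textit{Dynamical black hole in a bouncing universe}, arXiv:2103.00108.

\bibitem{corman} M. Corman, W. E. East and J. L. Ripley, \textit{Evolution of black holes through a nonsingular cosmological bounce}, arXiv:2206.08466.

\bibitem{yildirim} B. Yildirim and A. A. Coley, \textit{Black Hole Persistence in Scalar Tensor Theories}, arXiv:2607.02409.

\bibitem{perezwh} D. P\'erez, G. E. Romero and S. E. Perez Bergliaffa, \textit{Does a wormhole survive a cosmological bounce?}, arXiv:2604.00134.

\bibitem{mcvittie} G. C. McVittie, Mon. Not. Roy. Astron. Soc. {\bf 93}, 325 (1933).

\bibitem{nolan} B. C. Nolan, Phys. Rev. D {\bf 58}, 064006 (1998); Class. Quant. Grav. {\bf 16}, 1227 (1999).

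\bibitem{kaloper} N. Kaloper, M. Kleban and D. Martin, Phys. Rev. D {\bf 81}, 104044 (2010).

\bibitem{carrera} M. Carrera and D. Giulini, Phys. Rev. D {\bf 81}, 043521 (2010).

\bibitem{sv} A. Simpson and M. Visser, JCAP {\bf 02}, 042 (2019).

\bibitem{cs} S. Chakrabarti and C. Singha, \textit{On The Regularized McVittie Black Bounce and a Family of Traversable Wormholes}, arXiv:2609.09238.

\bibitem{cadoni} M. Cadoni, L. de Lima, M. Pitzalis, D. C. Rodrigues and A. P. Sanna, Phys. Rev. D {\bf 113}, 084049 (2026), arXiv:2601.03296.

\bibitem{nojiri} S. Nojiri, S. D. Odintsov, D. S\'aez-Chill\'on G\'omez and \'A. Salazar Cuadros, \textit{Horizon singularity, energy conditions and shadows in time-dependent and spherically symmetric spacetime}, arXiv:2608.15740.

\bibitem{zhou} T. Zhou and L. Modesto, Phys. Rev. D {\bf 107}, 044016 (2023).

\bibitem{dennison} K. A. Dennison and T. W. Baumgarte, \textit{Schwarzschild-de Sitter Spacetimes, McVittie Coordinates, and Trumpet Geometries}, arXiv:1710.07373.

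\bibitem{estabrook} F. Estabrook, H. Wahlquist, S. Christensen, B. DeWitt, L. Smarr and E. Tsiang, Phys. Rev. D {\bf 7}, 2814 (1973).

\bibitem{defelice} A. De Felice, A. Doll, F. Larrouturou and S. Mukohyama, \textit{Black holes in a type-II minimally modified gravity}, arXiv:2010.13067.

\bibitem{smv} A. Simpson, P. Mart\'in-Moruno and M. Visser, Class. Quant. Grav. {\bf 36}, 145007 (2019).

\bibitem{fmm} V. P. Frolov, M. A. Markov and V. F. Mukhanov, Phys. Rev. D {\bf 41}, 383 (1990).

\bibitem{bf} K. A. Bronnikov and J. C. Fabris, Phys. Rev. Lett. {\bf 96}, 251101 (2006).

\bibitem{dr} M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. {\bf 62}, 859 (2009).

\bibitem{bde} E. Babichev, V. Dokuchaev and Yu. Eroshenko, Phys. Rev. Lett. {\bf 93}, 021102 (2004).

\bibitem{penrose} R. Penrose, Phys. Rev. Lett. {\bf 14}, 57 (1965).

\bibitem{gls} G. J. Galloway, E. Ling and J. Sbierski, Commun. Math. Phys. {\bf 359}, 937 (2018).

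\end{thebibliography}

\end{document}
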